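\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\VC}{{\mathcal C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Non-isotopic Morse polynomials with equal D-graphs]{Non-isotopic Morse polynomials on $\R^2$ with equal D-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vassiliev's invariants determine a Morse polynomial $\R^2\to\R$ of degree at most four up to isotopy and reflection. We prove that this theorem does not extend to all degrees: for every sufficiently large $d$, a single value of these invariants is shared by at least $2^{cd^2}$ isotopy classes of degree $d$, where $c>0$ is a constant. These classes are separated by a finer invariant, the system of vanishing cycles considered up to isotopy rather than homology.
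\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
V.A.~Vassiliev has enumerated the components of the set of Morse functions for all parabolic singularities: for quartics in two variables \cite{V}, for cubics in three variables \cite{V3}, and for the class $J_{10}$ \cite{VJ}. His tool is a system of invariants built from the homology classes of vanishing cycles. In \cite{V} it is defined for polynomials of any degree on $\R^2$, and is proved to be complete in degrees up to four. We know of no earlier result on its completeness in higher degrees.

Below we show that completeness fails in all large degrees, and that the number of classes with equal invariants grows exponentially with the dimension of the space of polynomials. This is the rate at which the number of isotopy types of real plane curves grows \cite{OK}.

\subsection{Stating the problem}
A real binary form of degree $d$ is {\em non-discriminantal} if it vanishes on $d$ distinct complex lines, and is {\em split} if moreover all these lines are real. A real polynomial is {\em Morse} if its real critical points are non-degenerate. {\em Isotopy classes} are the components of the space of Morse polynomials of degree $d$ with non-discriminantal principal (top homogeneous) part.

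For such a principal part, the Milnor numbers of all complex critical points add up to $(d-1)^2$. So a list of critical points with this sum is necessarily complete; we use this repeatedly. A polynomial is {\em totally real} if it has $(d-1)^2$ real Morse critical points.

The invariants of \cite{V} are the topological type of the principal part and the {\em set-valued invariant}. For $d\le4$, polynomials on which they agree are isotopic up to a reflection of $\R^2$, so each value is taken on at most two classes. For totally real polynomials of any degree, the set-valued invariant is equivalent to the {\em D-graph} \cite[Theorem 2]{V}, whose definition is recalled in \S\ref{dgraph}.

\begin{theorem}\label{main}
There are constants $c>0$ and $d_0$ such that for every $d\ge d_0$ there exist at least $2^{cd^2}$ pairwise non-isotopic totally real polynomials of degree $d$ which have the same principal part and the same D-graph, and hence the same set-valued invariant.
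\end{theorem}

\begin{remark}\rm
The exponent is optimal up to a logarithmic factor. Indeed, the excluded polynomials lie in a hypersurface of degree $O(d^2)$ in a space of dimension $O(d^2)$, so by \cite{Mi} there are at most $\exp O(d^2\log d)$ isotopy classes altogether. We do not compute $d_0$, and completeness remains open for $5\le d<d_0$. We also do not know whether the finer invariant of \S\ref{curves} is complete.
\end{remark}

\subsection{About the methods}
We reglue a morsification of an ordinary five-fold point by a diffeomorphism of its Milnor fibre that acts trivially on homology. Topologically this is a partial conjugation of a Lefschetz fibration \cite{Au}. Partial conjugations by Torelli elements are used in \cite{LS} to produce symplectic pencils. The difficulty here is to realize both gluings by polynomials of one degree having only real critical points.

For this we construct a path of polynomials along which two imaginary tangents at the five-fold point turn five times around each other, while all other critical points stay real. It comes from a path of rational functions, obtained by the saddle point method. Rational functions with only real critical points were classified in \cite{EG}; ours have one more pair of imaginary critical points.

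Morsifications with a nodal zero level (divides) are due to A'Campo \cite{AC} and Gusein-Zade \cite{GZ}; see \cite{FPST} on what their diagrams determine. Our rescaling arguments are elementary cases of Viro's gluing, which was applied to critical points by Shustin \cite{Sh}. For vanishing cycles of plane curve singularities up to isotopy, see \cite{PS}.

\section{Invariants of isotopy classes of Morse polynomials}

\subsection{Systems of vanishing curves}\label{curves}
A polynomial $f$ with non-discriminantal principal part is a locally trivial fibration over the complement of its critical values in $\C$, and this holds also in families. Put $\Sigma(f)=f^{-1}(iT)$, where $T$ exceeds the moduli of all critical values. A path of polynomials defines a diffeomorphism of these surfaces, the {\em transport}, whose isotopy class depends only on the homotopy class of the path. Polynomials with a given principal part $p$ form an affine space, so we identify all their surfaces with the Milnor fibre $\Sigma(p)$.

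Let $\HH$ be the open upper half-plane. Suppose that all critical values of $f$ are real, and let $q$ be a real Morse point. The cycle vanishing at $q$ along a path in $\HH$ is a simple closed curve $\Delta_q\subset\Sigma(f)$, well defined up to isotopy. It is preserved by transport as long as the critical values stay real and $q$ stays Morse; coincidences of critical values do not matter.

\begin{definition}\rm
The {\em system of vanishing curves} $\VC(f)$ of a totally real polynomial $f$ is the set of isotopy classes of all the curves $\Delta_q$.
\end{definition}

\begin{lemma}\label{rot}
Let $p$ be a split form of degree $d$. The totally real polynomials with principal part $p$ that lie in one isotopy class have at most $d$ different systems $\VC(f)$ in $\Sigma(p)$.
\end{lemma}

\noindent{\it Proof.} An isotopy consists of totally real polynomials, so its transport takes one system to the other. Its principal parts form a loop of split forms. By making the root lines equally spaced, the space of split forms retracts onto the circle $\{\Re(e^{is}(x+iy)^d)\}$. The transport along this circle is the rotation of the plane through $2\pi/d$, which has order $d$. \hfill$\Box$

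\subsection{D-graph invariant}\label{dgraph}
Let $f$ be totally real, and perturb it so that its critical values are distinct and non-zero. The vertices of its D-graph are the critical points, labelled by their Morse indices. Two vertices are joined by an edge whose weight is the intersection index of the corresponding spheres in the surface $f+z^2=0$, vanishing along paths in $\HH$. Edges of weight zero are omitted, and the others are directed towards the greater critical value.

The spheres are oriented by a standard rule \cite[\S V.1.6]{APLT}. We need only that this rule is local, depends on nothing but the orientation of the real space, and is continuous in families of real Morse points. These spheres are suspensions of the curves $\Delta_q$, which we orient accordingly.

We use three standard facts about a distinguished basis of vanishing cycles \cite[\S\S2, 3]{AGV}. The Seifert form $\mathcal L$ has a triangular matrix in it. The intersection index of the suspensions of $\Delta,\Delta'$ equals $\mathcal L(\Delta,\Delta')+\mathcal L(\Delta',\Delta)$, up to a universal sign. The Dynkin diagram of the basis is connected.

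\begin{lemma}\label{hom}
Let two totally real polynomials have the same principal part $p$. If a bijection of their critical points preserves the Morse indices and the classes $[\Delta_q]\in H_1(\Sigma(p))$, then their D-graphs are equal.
\end{lemma}

\noindent{\it Proof.} After a dilation, each polynomial is a small morsification of $p$. The classes $[\Delta_q]$, ordered by the critical values, form a distinguished basis. The weight of an edge is thus determined by the Seifert form of $p$. If it is non-zero, then exactly one of its two summands is non-zero, and this tells which critical value is greater. \hfill$\Box$

\subsection{Perturbations of multiple points}
A critical point $q$ of $f$ is {\em ordinary of multiplicity} $m$ if the lowest homogeneous part $T_q$ of $f-f(q)$ at $q$, the {\em tangent form}, is non-discriminantal of degree $m$. Its Milnor number is $(m-1)^2$. The segment joining $f-f(q)$ to $T_q$ identifies the local Milnor fibre with $\Sigma(T_q)$. If all critical values of $f$ are real, then taking this fibre over a point of $\HH$ gives an embedding $\iota_q:\Sigma(T_q)\to\Sigma(f)$, defined up to isotopy.

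\begin{lemma}\label{loc}
Let $f$ have a non-discriminantal principal part and only real ordinary critical points. Let real polynomials $f_\delta$ of the same degree tend to $f$ as $\delta\to+0$. Suppose that at each point $q$ of multiplicity $m>2$
$$\delta^{-m}\big(f_\delta(q+\delta\xi)-f(q)\big)\to g_q(\xi),$$
where $g_q$ is a totally real polynomial with principal part $T_q$. Then $f_\delta$ is totally real for small $\delta$. The system $\VC(f_\delta)$ consists of the vanishing curves of the Morse points of $f$ and of the curves $\iota_q(\VC(g_q))$, with the same Morse indices and orientations.
\end{lemma}

\noindent{\it Proof.} The Morse points of $f$ and of all the $g_q$ persist, and together they exhaust the critical points of $f_\delta$. The claim about the Morse points of $f$ follows by continuity. In a small ball about $q$, join $f_\delta$ by a segment to $f(q)+\delta^mg_q((\,\cdot-q)/\delta)$. All functions of this segment have exactly $(m-1)^2$ critical points in the ball, all real and Morse. Their levels close to $f(q)$ are transversal to the boundary sphere. So the local vanishing curves are carried along the segment, which tends to the one defining $\iota_q$. \hfill$\Box$

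\begin{remark}\label{incomp}\rm
Here $\iota_q$ takes a basis of $H_1$ to a part of a basis. Hence no boundary circle of the local fibre bounds a disc in $\Sigma(f)$. Also, a vanishing curve is not parallel to the boundary, since it has a non-zero intersection index with another one. Therefore non-isotopic vanishing curves in $\Sigma(T_q)$ remain non-isotopic in $\Sigma(f)$, see \cite[\S3.6]{FM}.
\end{remark}

\begin{lemma}\label{lines}
Let $\Pi$ be the product of the equations of $m$ pairwise non-parallel real lines. Its critical points are the intersection points of the lines and one Morse extremum in each bounded region of their complement in $\R^2$.
\end{lemma}

\noindent{\it Proof.} The function $\log|\Pi|$ has a negative definite Hessian in each region, which gives the extrema. If $m_q$ lines meet at $q$, then $\sum m_q(m_q-1)=m(m-1)$, and there are $1-m+\sum(m_q-1)$ bounded regions. So the listed Milnor numbers add up to $(m-1)^2$. \hfill$\Box$

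\subsection{Twisted pairs}

\begin{definition}\rm
Two totally real polynomials with the same principal part form a {\em twisted pair} if there is a bijection of their critical points as in Lemma \ref{hom}, under which some two corresponding vanishing curves are not isotopic.
\end{definition}

\begin{theorem}\label{pair}
For some $e$ there is a twisted pair $g_0,g_1$ of degree $e$ such that $\deg(g_0-g_1)\le e-2$ and the principal part is split, with root lines of rational slopes.
\end{theorem}

We prove this theorem in \S\S\ref{rat}--\ref{pfpair} and deduce Theorem \ref{main} from it in \S\ref{pfmain}. The parameter $t$ always runs over $[0,1]$. The {\em change} of an argument is the absolute value of the increment of its continuous branch. Small constants are chosen one after another, independently of $t$.

\section{Realization of rational functions with a rotating branch point}\label{rat}

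Put $\varphi(\tau)=\dfrac{1+\tau^2}{1-\tau^2}$.

\begin{proposition}\label{prat}
There are continuous families of real rational functions $R=R_t(\tau)$ and of monic polynomials $K=K_t(x)$ of even degree $\kappa$, with simple real roots greater than $1$, such that the following holds.

a$)$ $R$ has simple poles at the $2\kappa$ solutions of $K(\varphi(\tau))=0$, where $K(\varphi)R$ is negative. It has poles of order $\kappa+7$ at $\pm1$, where $\varphi^{-\kappa-7}R$ is negative, and a pole of order four at $\infty$, where $\tau^{-4}R$ is positive. It has no other poles.

b$)$ $R$ has zeros of order exactly five at $\pm i$. The remaining $6\kappa+11$ zeros of $dR$ are real and simple.

c$)$ The argument of $C_t=(R_t/\varphi^5)(i)$ changes by more than $26\pi$.
\end{proposition}

\subsection{A spiral level line}

\begin{lemma}\label{spiral}
There are points $\frac14<x_0<\dots<x_{2n+1}<\frac34$, rational numbers $m_j$ of alternating signs with zero sum, and an arc $\{z_t\}$ in the disc $|\tau-i|<\frac1{10}$, such that the functions $L(\tau)=\sum m_j\log(\tau-x_j)$ and $\theta=\Im L$ on $\HH$ have the following properties.

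a$)$ $dL$ has $n$ simple zeros $\alpha_1,\dots,\alpha_n$ in $\HH$ and no zeros on $\R\cup\infty$.

b$)$ $\theta(z_t)$ is constant, and $\theta(z_t),\theta(\alpha_1),\dots,\theta(\alpha_n)$ are distinct.

c$)$ The argument of $L'(z_t)$ changes by more than $6\pi$.

d$)$ For fixed $m_j$, the map $(x_j)\mapsto(\theta(\alpha_k))\in\R^n$ is a submersion.
\end{lemma}

\noindent{\it Proof.} Call an arc {\em good} for a holomorphic function if the imaginary part is constant on it, the derivative does not vanish on it, and the argument of the derivative changes by more than $6\pi$. Good arcs persist under small perturbations. The spiral $w=e^{(1+i)s}$, $0\le s\le7\pi$, is good for a branch of $(\log w)/(1+i)$. By Runge's theorem, some polynomial $P(w)$ has a good arc. We may assume that the roots $\beta_1,\dots,\beta_n$ of $P'$ are simple.

Choose the $x_j$ arbitrarily. For a small $\rho\in\C\setminus0$ put $\alpha_k=i+\rho\beta_k$ and
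$$dL=\frac{\prod_k(\tau-\alpha_k)(\tau-\bar\alpha_k)}{\prod_j(\tau-x_j)}\,d\tau .$$
The residues $m_j$ are real, alternate in sign and have zero sum, and a) holds. In the coordinate $w=(\tau-i)/\rho$ we have $dL=A\rho^{n+1}(P'(w)+o(1))\,dw$ with a constant $A\ne0$. Choose $\arg\rho$ so that $A\rho^{n+1}>0$. Then $L$ has a good arc close to $i$. All this persists when the $m_j$ are made rational, keeping their sum zero.

Since $L'(\alpha_k)=0$, we have $\partial\theta(\alpha_k)/\partial x_j=-m_j\Im\frac1{\alpha_k-x_j}$. A non-trivial real combination of the functions $\Im\frac1{\alpha_k-x}$ is a non-zero rational function of $x\in\R$ with denominator of degree $2n$. It cannot vanish at $2n+2$ points, which proves d). Now b) is achieved by slightly moving the $x_j$ and the level of the arc. \hfill$\Box$

\subsection{Sliding a branch point along the spiral}

\begin{lemma}\label{wkb}
There is a continuous family of real rational functions $R_t$ with zeros of order exactly five at $\pm i$, such that $\arg R_t^{(5)}(i)$ changes by more than $30\pi$. All other zeros of $dR_t$ are simple and lie in $(0,1)$. The poles lie in $(0,1)$, and their orders are constant and greater than ten.
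\end{lemma}

\noindent{\it Proof.} Take the data of Lemma \ref{spiral}, and let the parameters $(x_j)$ and $z$ vary near their initial values and near $z_t$. Call $x_j$ a {\em sink} if $m_j>0$ and a {\em source} otherwise.

The gradient lines of $\Re L$ are level lines of $\theta$, and the circle $\R\cup\infty$ consists of such lines and the points $x_j$. By b), the two lines descending from $\alpha_k$ end at sinks. They form an arc $\Gamma_k$. Likewise, the line $\Gamma_0$ descending from $z$ ends at a sink. For large $M$, the set $\{\Re L\le M\}$ in the closed half-plane is connected. By Morse theory it is homotopy equivalent to the union of the sinks and the arcs $\Gamma_1,\dots,\Gamma_n$. So these arcs connect all the sinks.

Fix a source $x_*$. Let $\lambda$ be a large integer such that all $\lambda m_j$ are integers. Consider the real rational form
$$\Omega=\frac{(\tau-z)^4(\tau-\bar z)^4}{(\tau-x_*)^{10}}\,\prod_j(\tau-x_j)^{\lambda m_j}\,d\tau ,$$
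which is regular and non-zero at $\infty$. Put $J_k=\int_{\Gamma_k}\Omega$. The product in $\Omega$ equals $e^{\lambda L}$, so Laplace's method gives
\begin{equation}\label{lap}
\begin{aligned}
J_k&=\lambda^{-1/2}e^{\lambda L(\alpha_k)}\big(b_k+O(1/\lambda)\big),\qquad k\ge1,\\
J_0&=\lambda^{-5}e^{\lambda L(z)}\big(b_0+O(1/\lambda)\big).
\end{aligned}
\end{equation}
Here $b_0,\dots,b_n$ are smooth non-vanishing functions of the parameters, and
$$b_0=24\,(z-\bar z)^4(z-x_*)^{-10}(-L'(z))^{-5}.$$
The remainders are uniform together with their first derivatives in the parameters. Indeed, near $\alpha_k$ or $z$ the integrand is analytic in the parameters, and the rest of the contour gives an exponentially smaller term.

Now replace the factor of $\Omega$ at each sink by $\prod_{l=0}^{\lambda m_j-1}(\tau-x_j-l\eta)$. We take $\eta>0$ so small, in terms of $\lambda$, that (\ref{lap}) remains valid with its derivatives. All real zeros of $\Omega$ are then simple.

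Next we make all $J_k$ real. By d), we can restrict $(x_j)$ to a slice on which the $\theta(\alpha_k)$ are coordinates. For each $t$, restrict $z$ by requiring that $\Re L(z)$ keep the value which it had at $z_t$ for the initial $(x_j)$. The remaining parameters have the coordinates $u=(\theta(z),\theta(\alpha_1),\dots,\theta(\alpha_n))$. They range over a small ball about a point $u^0$, which does not depend on $t$ by b). By (\ref{lap}), the vector of arguments of the $J_k$ has the form $\lambda u+\psi(t,u)$. Here $\psi$ is continuous in $t$, and its $C^1$-norm in $u$ is bounded independently of $\lambda$.

Choose $\nu\in{\mathbb Z}^{n+1}$ with $\pi\nu/\lambda=u^0+O(1/\lambda)$. For large $\lambda$, the equation
$$u=\lambda^{-1}\big(\pi\nu-\psi(t,u)\big)$$
is a fixed point equation for a contraction of our ball. It has a unique solution $u(t)=u^0+O(1/\lambda)$, which is continuous in $t$. For it, all $J_k$ are real.

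Let $R$ be the primitive of $\Omega$ in $\HH$ with $R(z)=0$. It is real at the end of $\Gamma_0$, and hence at all sinks. The points $x_j$ cut $\R\cup\infty$ into arcs, each of which ends at a sink, and $\Omega$ is real on them. So $R$ is real on these arcs. By reflection it extends to a real rational function with poles only at the sources.

The formula for $J_0$ can be written as
$$J_0=R^{(5)}(z)\,(-\lambda L'(z))^{-5}(1+o(1)).$$
Since $J_0$ is real and non-zero, the change of $\arg R^{(5)}(z)$ is five times that of $\arg L'(z_t)$, up to $o(1)$. So it exceeds $30\pi$. Finally, substitute $\Re z+\tau\Im z$ for $\tau$. This moves $z$ to $i$, multiplies $R^{(5)}(z)$ by a positive number, and keeps the real zeros and the poles of $dR$ in $(0,1)$. \hfill$\Box$

\subsection{Proof of Proposition \ref{prat}}
Take the family of Lemma \ref{wkb}, and denote its poles by $s_j=s_j(t)$. Put $E=(\tau^2+1)^5/(\tau-s_1)^{10}$. Let $s\in\R\cup\infty$ be either a pole of $R$ of order $\nu\ge1$, or a regular point with $dR(s)\ne0$, in which case we put $\nu=0$. Add to $R$ the function $\rho E\,(\tau-s)^{-l}$, or $\rho E\tau^l$ if $s=\infty$. Here $\rho$ is small and real, and $l\geq 1$ is such that this summand has a pole of order $\nu+1$ at $s$.

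This operation preserves the orders of the other poles and of the zeros at $\pm i$. The simple real zeros of $dR$ persist. If $\nu\ge1$, exactly one new zero of $dR$ appears near $s$, so it is real for either sign of $\rho$. If $\nu=0$, two simple zeros appear, and they are real for one sign of $\rho$, which is the same for all $t$.

We can thus create poles at the points $-s_j$, $\pm1$, $\infty$, and then raise the order of any pole, choosing the sign of its leading coefficient freely. Make the orders at $s_j$ and $-s_j$ equal to the same even number $\nu_j$, with $R\to-\infty$ at both points. Put $\kappa=\sum\nu_j$, and make the orders and signs at $\pm1$ and $\infty$ as in a).

The numbers $\sigma_j=\varphi(\pm s_j)$ are distinct and greater than $1$. For small $\eta>0$ put
$$K^0(x)=\prod_j(x-\sigma_j)^{\nu_j},\qquad K(x)=\prod_j\prod_{l=1}^{\nu_j}(x-\sigma_j-l\eta),$$
and multiply $R$ by $K^0(\varphi)/K(\varphi)$. Each pole $\pm s_j$ splits into $\nu_j$ simple poles, near which $K(\varphi)R<0$. Between two neighboring ones $R$ has a constant sign, and so has a critical point. These $\nu_j-1$ real points account for all new zeros of $dR$ near $\pm s_j$.

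The form $dR$ now has $4\kappa+2(\kappa+8)+5$ poles, counted with multiplicities. Hence it has $6\kappa+19$ zeros, eight of which are at $\pm i$. All our perturbations changed $R^{(5)}(i)$ arbitrarily little, so c) holds. \hfill$\Box$

\section{Realization of polynomials with a rotating tangent form}

For $\tau\in\HH$ put $Q_\tau(x,y)=(y-\tau x)(y-\bar\tau x)/\Im\tau$. This is a positive quadratic form of determinant one.

\begin{proposition}\label{ppoly}
For some $e>6$ there is a continuous family of real polynomials $f_t$ of degree $e$ with the following properties.

a$)$ Their homogeneous parts of degrees $e$ and $e-1$ do not depend on $t$. The principal part is split, with root lines of rational slopes.

b$)$ The origin is an ordinary point of multiplicity five. Its tangent form $T_t$ is a positive multiple of $xQ_{\tau_1}Q_{\tau_2}$, where $\tau_1(t),\tau_2(t)\in\HH$ are continuous and $\arg(\tau_1-\tau_2)$ changes by more than $12\pi$.

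c$)$ All other critical points are real and Morse.
\end{proposition}

The proof occupies the rest of this section. We take $R$ and $K$ from Proposition \ref{prat}, put $D=\kappa+7$, and omit the index $t$.

\subsection{Perturbation of a double curve}
The polynomial $h(x,\tau)=x(\tau^2-1)+\tau^2+1$ vanishes on the graph $x=\varphi(\tau)$. Over each root of $K$ this graph has two points, with opposite non-zero values of $\tau$. So there is a unique real polynomial $b=b_0(x)+\tau b_1(x)$, with $\deg b_0,\deg b_1<\kappa$, which equals the positive square root of $-K(\varphi)R/\varphi^5$ at these $2\kappa$ points.

The function $R/\varphi^5+b(\varphi,\tau)^2/K(\varphi)$ then has poles only at $\pm1$, of order $\kappa+2$, and at $\infty$, of order four. Subtracting its polar parts one order at a time, we write it uniquely as $c(\varphi,\tau)$, where
$$c(x,\tau)=c_0(x)+\tau c_1(x)+\gamma_2\tau^2+\gamma_3\tau^3+\gamma_4\tau^4,\qquad \deg c_0,\deg c_1\le\kappa+2 .$$
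Let $l(\tau)$ be the coefficient of $x^{\kappa+2}$ in $c$. Since $\varphi(\infty)=-1$, the signs in Proposition \ref{prat}a) give
\begin{equation}\label{signs}
l(1)<0,\qquad l(-1)<0,\qquad \gamma_4<0 .
\end{equation}
For small $\varepsilon>0$ put
$$\Phi=Kh^2+2\varepsilon hb+\varepsilon^2c,\qquad F(x,y)=x^5\,\Phi(x,y/x).$$
Then $F$ is a polynomial of degree $D$, and of degree four in $y$.

\begin{lemma}\label{double}
$F$ satisfies condition b$)$ of Proposition \ref{ppoly} and has $7(D-5)$ real Morse points with $x\ne0$.
\end{lemma}

\noindent{\it Proof.} We use the coordinates $x$ and $\tau=y/x$. Near the real points of the graph with $K\ne0$, pass to the coordinates $\tau$ and $u=h/\varepsilon$. As $\varepsilon\to0$,
$$\varepsilon^{-2}F\to\varphi^5K\,(u+b/K)^2+R(\tau),$$
where $b$ and $K$ are evaluated on the graph. So the real critical points of $R$ give $6\kappa+11$ real Morse points of $F$.

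Further ones come from the Morse points of $x^5Kh^2$ outside its zero set. The $\tau$-derivative of this function is $4x^5Kh\tau(x+1)$. On the line $\tau=0$ the function equals $x^5K(x)(1-x)^2$. It has $\kappa+1$ simple critical points between its consecutive roots, and the second $\tau$-derivative is non-zero at them. On the line $x=-1$ we have $h=2$, and the $x$-derivative vanishes for $\tau^2=6-K'(-1)/K(-1)$. This number is positive, because the roots of $K$ exceed $1$. We get two more real points, at which the mixed second derivative is non-zero and the second $\tau$-derivative vanishes. All these points are Morse, and the total is $7\kappa+14=7(D-5)$.

The tangent form at the origin is $x^5\Phi(0,y/x)$. The quartic $\Phi(0,\tau)$ is close to $K(0)(\tau^2+1)^2$, where $K(0)>0$. Substituting $\tau=i+\varepsilon v$ gives
$$\varepsilon^{-2}\Phi(0,\tau)\to K(0)\big(2iv+b(0,i)/K(0)\big)^2+C_t .$$
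So its two roots near $i$ satisfy $(\tau_1-\tau_2)^2=\varepsilon^2(C_t/K(0)+o(1))$. It remains to apply Proposition \ref{prat}c). \hfill$\Box$

\subsection{Making the principal part split}
The coefficient of $y^4$ in $F$ is
$$a(x)=x\big(K(x)(x+1)^2+\varepsilon^2\gamma_4\big)=\prod_{j=1}^{D-4}(x-r_j).$$
By (\ref{signs}), its roots $r_j$ are real and simple: they are $0$, two numbers close to $-1$, and numbers close to the roots of $K$. In particular, the $r_j^2$ are distinct.

The principal part of $F$ is $x^D\big((\tau^2-1)^2+\varepsilon^2l(\tau)\big)$. By (\ref{signs}) again, it is the product of $x^{D-4}$ and a split quartic form, whose root lines are close to $y=\pm x$ and whose coefficient of $y^4$ is $1$. For small $\eta>0$ put
$$\hat F=F+y^4\Big(\prod_j(x-r_j-\eta r_j^2y)-a(x)\Big).$$
The added term is divisible by $xy^5$, because one of the $r_j$ is zero. So the tangent form at the origin is unchanged. The multiple root $x=0$ of the principal part splits into $D-4$ distinct real lines $x/y=\eta(r_j^2+o(1))$. Thus the principal part of $\hat F$ is split. As $\eta\to0$,
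$$\eta^4\hat F(x,Y/\eta)\to Y^4\prod_j(x-r_j-r_j^2Y).$$
The $D-3$ lines on the right are pairwise non-parallel. No three of them are concurrent, since the equation $x=r+r^2Y$ has at most two roots $r$, and only one if $Y=0$. So the limit has $\binom{D-4}2$ nodes outside the line $Y=0$. As in Lemma \ref{lines}, it also has a Morse extremum in each of the $\binom{D-4}2$ bounded regions. These points give real Morse points of $\hat F$ with large $|y|$. Since
$$16+7(D-5)+(D-4)(D-5)=(D-1)^2,$$
the family $\hat F$ satisfies conditions b) and c).

\subsection{Fixing the top homogeneous parts}

\begin{lemma}\label{layer}
Let $f$ have a split principal part $A$ of degree $k$. Let $B$ be a split form of degree $k+1$, such that the roots of $A$ and of $B$ lie in two disjoint arcs of $\R P^1$. Then for small $\eta>0$ the polynomial $f+\eta B$ has $2k-1=k^2-(k-1)^2$ real Morse points at distance of order $1/\eta$ from the origin.
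\end{lemma}

\noindent{\it Proof.} We have $\eta^k(f+\eta B)(x/\eta,y/\eta)\to A+B$. Choose linear coordinates in which the line $x=0$ lies outside both arcs, and write $A+B=x^kA(\tau)+x^{k+1}B(\tau)$ with $\tau=y/x$. If $A(\tau)B(\tau)\ne0$, this function of $x$ has one critical point $x\ne0$. It is non-degenerate, and its value is a constant multiple of $A^{k+1}/B^k$. The latter function has a critical point between any two consecutive roots of $A$, and likewise for $B$. These $2k-1$ points are simple, because $\deg((k+1)A'B-kAB')\le2k-1$. \hfill$\Box$
\medskip

For all $t$, the root lines of the principal part of $\hat F$ are close to $x=0$ and $y=\pm x$. Apply Lemma \ref{layer} with a fixed form of degree $D+1$ whose root lines are close to $y=0$. Then apply it again with a fixed form of degree $D+2$ whose root lines have rational slopes and lie in another arc. This gives the family $f_t$ with $e=D+2$, and proves Proposition \ref{ppoly}. \hfill$\Box$

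\section{Proof of Theorem \ref{pair}}\label{pfpair}

\subsection{Morsifications of the five-fold point}
Let $U$ be the convex set of pairs $(\tau_1,\tau_2)$ with $\Im\tau_1>\Im\tau_2>0$. For such a pair put
$$G=x(Q_{\tau_1}-1)(Q_{\tau_2}-1).$$
The two ellipses are concentric and have equal areas, so they cross at four real points. The line $x=0$ crosses them at the four distinct points $y^2=\Im\tau_1$, $y^2=\Im\tau_2$. Thus the real curve $G=0$ has eight nodes and bounds eight compact regions, each containing an extremum. These are $16$ distinct real critical points, so $G$ is totally real.

By Proposition \ref{ppoly}b), there are two moments $t_0,t_1$ at which $\tau_1-\tau_2\in i\R_+$, and between which $\arg(\tau_1-\tau_2)$ changes by exactly $10\pi$. For $j=0,1$, let $G_j$ be the positive multiple of the corresponding polynomial $G$ whose principal part is $T_{t_j}$. For small $\delta>0$ put
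$$g_j=f_{t_j}-T_{t_j}+\delta^5G_j(x/\delta,y/\delta).$$
By Lemma \ref{loc}, both polynomials are totally real. They have the required homogeneous parts of degrees $e$ and $e-1$.

Let us compare their systems of curves in the common surface $\Sigma=\Sigma(f_t)$. The vanishing curves of the Morse points of $f_t$ do not depend on $t$. The embeddings $\Sigma(T_t)\to\Sigma$ depend continuously on $t$. The system $\VC(G_1)$ is the transport of $\VC(G_0)$ along a segment in $U$. Put $M=\Sigma(T_{t_0})$, and let $\iota:M\to\Sigma$ be its embedding. Then $\VC(g_1)$ is obtained from $\VC(g_0)$ by replacing each curve $\iota(\Delta)$, $\Delta\in\VC(G_0)$, with $\iota(\Psi\Delta)$. Here $\Psi:M\to M$ is the transport along the loop of tangent forms that follows the segment in $U$ and returns along the path $T_t$. This replacement respects Morse indices and orientations.

\subsection{The monodromy of the loop}
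Our loop is homotopic to five full turns of $\tau_1,\tau_2$ around each other inside a disc in $\HH$, accompanied by the mirror motion of $\bar\tau_1,\bar\tau_2$. The surface $M$ is given by $x^5P(\tau)=i$, where $\tau=y/x$ and $P$ is a quartic with these four roots. It is a five-fold cyclic covering of the $\tau$-line punctured at the roots.

Extend the motion to an isotopy of the $\tau$-line that rotates two discs rigidly and is the identity outside two thin annuli surrounding them. Lift it to $M$ by continuing $x=(i/P)^{1/5}$. Along the trajectory of an outer point, $P$ makes no turns about zero. Along the trajectory of a point in one of the discs, it makes $\pm10$ turns. In both cases $x$ returns to its initial value. So $\Psi$ is supported over the two annuli.

The function $P$ winds twice along each annulus, so its preimage is a single annulus covering it five times. Downstairs our isotopy ends with the fifth power of a Dehn twist on each annulus. Therefore $\Psi$ is the product of two Dehn twists, one right and one left, about the disjoint core curves $\gamma,\gamma'$ of the two preimages. Each of these curves cuts off from $M$ the part lying over a disc, which has genus two. In particular, both curves are separating, and {\em $\Psi$ acts trivially on $H_1(M)$}. Hence our bijection between $\VC(g_0)$ and $\VC(g_1)$ preserves the homology classes.

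Some curve $\Delta\in\VC(G_0)$ cannot be moved off $\gamma$. Otherwise, by the connectedness of the Dynkin diagram, all these curves could be moved to the same side of $\gamma$. This is impossible, since they generate $H_1(M)$ and both sides have positive genus.

Let $I$ denote the geometric intersection number. If $\Theta$ is the product of the $n_j$-th powers of Dehn twists about disjoint curves $\gamma_j$, with arbitrary signs of the $n_j$, then by \cite[Lemma 4.2]{Iv}
$$I(\Theta\Delta,\Delta)\ge\sum_j(|n_j|-2)\,I(\Delta,\gamma_j)^2 .$$
For $\Theta=\Psi^3$ the right side is positive. So $\Psi\Delta$ is not isotopic to $\Delta$ in $M$. By Remark \ref{incomp}, their images in $\Sigma$ are not isotopic either. Thus $g_0,g_1$ is a twisted pair. \hfill$\Box$

\section{Proof of Theorem \ref{main}}\label{pfmain}

\subsection{A grid of multiple points}
Let $\ell_1\cdots\ell_e$ be the principal part of the pair from Theorem \ref{pair}. The products $\prod_{j\ne k}\ell_j$ form a basis of the forms of degree $e-1$. So for some constants $c_k$ we have
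$$g_s=\prod_k(\ell_k-c_k)+r_s,\qquad \deg r_s\le e-2,\quad s=0,1.$$
Through every point $q$ of the grid $\{1,\dots,N\}^2$ draw the $e$ lines $\ell_k=\ell_k(q)$. Their slopes are rational, so there are at most $CN$ distinct lines, where $C$ does not depend on $N$. Given a large $d$, put $N=\lfloor(d-1)/C\rfloor$.

Include each line in the family $\ell_k-\ell_k(q)-\delta c_k=0$. Apply a projective transformation, close to the identity, after which no two of the lines with $\delta=0$ are parallel. Add lines in general position until there are $d$ of them. We obtain affine functions $u_j+\delta v_j$, $j=1,\dots,d$. Put $\Pi_\delta=\prod_j(u_j+\delta v_j)$. For a point $q$ of multiplicity $m>2$ of $\Pi_0$, put
$$\Pi_q(\xi)=\prod_{u_j(q)=0}\big(u_j(q+\xi)+v_j(q)\big),\qquad C_q=\prod_{u_j(q)\ne0}u_j(q).$$
Then $\delta^{-m}\Pi_\delta(q+\delta\xi)\to C_q\Pi_q(\xi)$.

If $q$ is the image of a grid point, then $\Pi_q$ is obtained from $\prod(\ell_k-c_k)$ by an orientation-preserving linear substitution and multiplication by a positive constant. Apply the same operations to $r_0,r_1$, and call the results $r_{q,0},r_{q,1}$. Let $\Lambda$ be the set of those images of grid points for which $C_q>0$. Changing, if necessary, the sign of the equation of one added line, we may assume that $|\Lambda|\ge N^2/2$. For each $q\in\Lambda$, the polynomials $C_q(\Pi_q+r_{q,s})$, $s=0,1$, form a twisted pair.

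Now perturb the $v_j$ slightly, so that none of the products $\Pi_q$ has a triple point. By Lemma \ref{lines}, all $\Pi_q$ become totally real. The pairs remain twisted, since their members stay totally real and keep their principal parts.

\subsection{Independent choices at the grid points}
For every map $S:\Lambda\to\{0,1\}$ put
$$F_S=\Pi_\delta+\sum_{q\in\Lambda}\delta^e\,r_{q,S(q)}\Big(\frac{\,\cdot-q}{\delta}\Big)\prod_{u_j(q)\ne0}(u_j+\delta v_j).$$
Each summand has degree at most $d-2$ and coefficients $O(\delta^2)$. So all $F_S$ have the same split principal part, and they tend to $\Pi_0$ as $\delta\to0$.

Let $q'\ne q$ be a point of multiplicity $m>2$. At most one line passes through both $q$ and $q'$. Hence the summand of $q$ is $O(\delta^2\cdot\delta^{m-1})=o(\delta^m)$ at the points $q'+\delta\xi$ with bounded $\xi$. The rescaled limit of $F_S$ is therefore $C_q(\Pi_q+r_{q,S(q)})$ at each point $q\in\Lambda$, and $C_q\Pi_q$ at all other points of multiplicity greater than two.

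By Lemmas \ref{lines} and \ref{loc}, for small $\delta$ all $F_S$ are totally real. Their vanishing curves are the same, except in the Milnor fibres of the points $q\in\Lambda$. There they are the curves of one or the other member of a twisted pair. So the Morse indices and the homology classes do not depend on $S$. By Lemma \ref{hom}, all $F_S$ have the same D-graph.

If $S(q)\ne S'(q)$, then by Remark \ref{incomp} some curve of $\VC(F_S)$ is not isotopic to the corresponding curve of $\VC(F_{S'})$. It is not isotopic to any other curve of that system, because the classes of these curves form a basis of $H_1$. Thus the $2^{|\Lambda|}$ systems $\VC(F_S)$ are all different. By Lemma \ref{rot}, the polynomials $F_S$ represent at least $2^{N^2/2}/d$ isotopy classes. For large $d$ this number exceeds $2^{cd^2}$ with $c=1/(3C^2)$. \hfill$\Box$

\end{document}
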